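\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Non-localizable vertex-transitive graphs with strong cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique is strong if no maximal independent set avoids it, and a graph is localizable if its vertices can be partitioned into strong cliques. Hujdurovi\'c showed that a vertex-transitive graph of valency at most $5$ is localizable as soon as it has one strong clique, and asked for the least valency at which this fails. We prove that the answer is $8$, and that the line graph of $K_6$ is the only connected example of that valency. We also characterize the non-localizable vertex-transitive graphs of valency $d$ with a strong clique of size $\omega>(d+1)/2$. It follows that $\omega>\frac59(d+1)$ forces localizability, and this bound is sharp. Finally, we prove that a non-localizable vertex-transitive graph with a strong clique of size $\omega$ exists if and only if $\omega\geq 4$.
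\end{abstract}

\section{Introduction}

A clique of a graph $\Gamma$ is called {\em strong} if it has a vertex in common with each maximal independent set of $\Gamma$. Following Yamashita and Kameda \cite{YK}, we call $\Gamma$ {\em localizable} if $V(\Gamma)$ is a disjoint union of strong cliques. Every localizable graph is {\em well-covered}, meaning that its maximal independent sets have equal sizes. For the structure of localizable graphs and the related algorithmic questions, see \cite{HMR1,HMR2}.

Graphs in which all maximal cliques are strong are called {\em CIS}. Dobson, Hujdurovi\'c, Milani\v c and Verret \cite{DHMV} classified the vertex-transitive CIS graphs of clique number at most $3$ and those of valency at most $7$. Hujdurovi\'c \cite{H} considered the much weaker assumption that a vertex-transitive graph has at least one strong clique. He characterized the strong cliques of such graphs (see Theorem~\ref{thm:H}) and proved that these graphs are localizable when the valency is at most $5$ \cite[Proposition 5.15]{H}. He also noted that the line graphs $L(K_{2n})$, $n\geq3$, have strong cliques and are not localizable \cite[Example 3.5]{H}, and he asked for the minimal valency of a non-localizable example \cite[Problem 6.3]{H}.

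In this paper we solve this problem. We prove that a connected vertex-transitive graph of valency at most $8$ with a strong clique is either localizable or isomorphic to the $8$-valent graph $L(K_6)$ (see Theorem~\ref{thm:eight}). The proof rests on two results that hold for arbitrary valency.

In Section~\ref{sec:large} we consider graphs of valency $d$ whose strong cliques have size $\omega>(d+1)/2$. Using work of Hajnal \cite{Hajnal}, Kostochka \cite{Kos}, and Christofides, Edwards and King \cite{CEK}, Cranston and Rabern \cite[Section 2]{CR} showed that the maximum cliques of a vertex-transitive graph with $\omega>\frac23(d+1)$ are pairwise disjoint. In that range, therefore, a strong clique implies localizability. We show that for $\omega>(d+1)/2$ every non-localizable example is built from blow-ups of $L(K_{2n})$ (see Theorem~\ref{thm:large}). This lowers the constant $\frac23$ for localizability to the optimal $\frac59$. It also gives the minimal valency, and the unique connected extremal graph, for every clique number with an odd divisor greater than $3$ (see Corollary~\ref{cor:large}).

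In Section~\ref{sec:omega} we prove that non-localizable examples with clique number $\omega$ exist exactly when $\omega\geq4$ (see Theorem~\ref{thm:omega}). Valency at most $8$ is treated in Section~\ref{sec:eight}, and Section~\ref{sec:problems} lists what remains open.

\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and the closed neighbourhood of a vertex $v$, and we call the set of edges at a vertex a {\em star}. The lexicographic products $\Gamma[K_t]$ and $\Gamma[tK_1]$ arise from $\Gamma$ by blowing up each vertex to a clique, respectively an independent set, of size $t$. A set $S$ {\em dominates} a set $C$ if each vertex of $C$ is adjacent to some vertex of $S$.

\begin{lemma}[{\cite[Lemma 2.1]{HMR2}}]\label{lem:dom}
A clique is strong if and only if it is not dominated by an independent set disjoint from it.
\end{lemma}

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.2]{H}}]\label{thm:H}
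A clique $C$ of a vertex-transitive graph $\Gamma$ is strong if and only if $|C||I|=|V(\Gamma)|$ for all maximal independent sets $I$. If $\Gamma$ has a strong clique, then its strong cliques are exactly its maximum cliques.
\end{theorem}

{\em From now on, unless it is being constructed, $\Gamma$ denotes a vertex-transitive graph with a strong clique, of valency $d$ and clique number $\omega$.} Thus a clique of $\Gamma$ is strong if and only if it has $\omega$ vertices. The next lemma extends an argument from the proof of \cite[Theorem 5.4]{DHMV}.

\begin{lemma}\label{lem:exchange}
Let $C$ and $C'$ be strong cliques, and let $A=C\setminus C'$ and $B=C'\setminus C$. If a strong clique $K$ contains $A$, then $K\cap B=\emptyset$ and $(K\setminus A)\cup B$ is a strong clique.
\end{lemma}
\begin{proof}
A vertex of $K\cap B$ would extend $C$ to a larger clique. Let $q\in K\setminus A$ and $b\in B$. If $q\in C$, then $q\in C'$, so $q\sim b$. Otherwise $\{q,b\}$ dominates $C$ and is disjoint from it, so $q\sim b$ by Lemma~\ref{lem:dom}. Finally, $|A|=|B|$.
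\end{proof}

\begin{lemma}\label{lem:pairs}
Suppose that $V(\Gamma)$ has an $\Aut(\Gamma)$-invariant partition such that some strong clique is the union of two classes. Then $\Gamma$ is localizable.
\end{lemma}
\begin{proof}
Join two classes if their union is a strong clique. The resulting graph is vertex-transitive, has an edge, and is triangle-free. If $P_0P_1P_2P_3$ is a path in it, then Lemma~\ref{lem:exchange}, with $C=P_1\cup P_2$, $C'=P_0\cup P_1$ and $K=P_2\cup P_3$, shows that $P_0$ is adjacent to $P_3$. So the neighbourhoods of the two ends of an edge are disjoint and completely joined. By regularity they form a component $K_{m,m}$. Hence there is a perfect matching, and it gives the required partition.
\end{proof}

A graph is {\em irreducible} if distinct vertices have distinct neighbourhoods. Identifying vertices with equal neighbourhoods gives $\Gamma\cong\Gamma'[sK_1]$, with $\Gamma'$ irreducible and vertex-transitive. The maximal independent sets of $\Gamma$ are the blow-ups of those of $\Gamma'$. Hence $\Gamma'$ has a strong clique of size $\omega$ and valency $d/s$, and $\Gamma$ is localizable if $\Gamma'$ is. This will allow us to assume irreducibility in Sections~\ref{sec:three} and~\ref{sec:eight}.

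\begin{lemma}[{\cite[Lemma 3.7]{H}}]\label{lem:irr}
If $\Gamma$ is irreducible, then a vertex outside a strong clique has at most $\omega-2$ neighbours in it.
\end{lemma}

Let $\Gamma_0$ be the spanning subgraph of $\Gamma$ formed by the edges that lie in strong cliques. The remaining edges of $\Gamma$ are called {\em extra}. Since $\Gamma_0$ is vertex-transitive, $\Gamma$ is localizable as soon as one component of $\Gamma_0$ can be partitioned into strong cliques.

The {\em block} of a vertex $v$ is the intersection of the strong cliques containing $v$. All vertices lie in equally many strong cliques, so $u$ is in the block of $v$ exactly when $u$ and $v$ lie in the same strong cliques. The blocks therefore form an invariant partition of $V(\Gamma)$. We write $t$ for their size. Every strong clique is a union of $k=\omega/t$ blocks.

Suppose that every vertex lies in exactly two strong cliques. The {\em clique graph} $X$ has the strong cliques as its vertices, two of them being adjacent if they intersect. Adjacent cliques $u$ and $v$ intersect in a block $P_{uv}$, and this identifies the edges of $X$ with the blocks. So $X$ is $k$-regular and edge-transitive, $\Gamma_0\cong L(X)[K_t]$, and each vertex of $\Gamma$ is incident with
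\[e=d+1-(2k-1)t\]
extra edges. We say that the vertices in $P_{uv}$ {\em cover} $u$ and $v$. An independent set of $\Gamma$ determines a matching of $X$, and this matching is perfect if the independent set is maximal. If $X$ is bipartite, then either colour class partitions $V(\Gamma)$, so $\Gamma$ is localizable.

\section{Vertex-transitive graphs with large strong cliques}\label{sec:large}

The aim of this section is the following characterization.

\begin{theorem}\label{thm:large}
Let $\Gamma$ be a vertex-transitive graph of valency $d$ with a strong clique of size $\omega$, where $d\leq2\omega-2$. Then $\Gamma$ is not localizable if and only if $\omega$ has an odd divisor $k\geq5$ such that every component of $\Gamma_0$ is isomorphic to $L(K_{k+1})[K_{\omega/k}]$.
\end{theorem}

The first step is an analysis of equality in Hajnal's lemma \cite{Hajnal}, whose short proof we repeat.

\begin{lemma}\label{lem:two}
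If $d\leq 2\omega-2$ and $\Gamma$ is not localizable, then every vertex lies in exactly two strong cliques, $k\geq3$, and $e<t$.
\end{lemma}
\begin{proof}
For a non-empty family $\mathcal F$ of strong cliques put $h(\mathcal F)=|\bigcup\mathcal F|+|\bigcap\mathcal F|$. For any strong clique $K$, the set $\bigcap\mathcal F\cup(K\cap\bigcup\mathcal F)$ is a clique, so $|\bigcap\mathcal F\setminus K|\leq|K\setminus\bigcup\mathcal F|$. Thus $h$ does not decrease when a clique is added, and $h\geq2\omega$.

Let $U(v)$ be the union of the strong cliques containing $v$. It is a union of blocks and has at most $d+1<2kt$ vertices, so $|U(v)|+t\leq2\omega$. It follows that $|U(v)|=(2k-1)t$, and that $h(\mathcal F)=2\omega$ whenever the members of $\mathcal F$ have a common vertex. In particular, if $C_1,C_2,C_3$ are strong cliques with a common vertex, then the clique
\[\mu(C_1,C_2,C_3)=(C_1\cap C_2)\cup(C_1\cap C_3)\cup(C_2\cap C_3)\]
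has $3\omega-h(\{C_1,C_2,C_3\})=\omega$ vertices, and so it is strong.

As $\Gamma$ is not localizable, some two distinct strong cliques intersect. Choose distinct strong cliques $C,C'$ with $|C\cap C'|$ as large as possible. Put $A=C\setminus C'$ and $B=C'\setminus C$, and let $W$ be the union of the sets $K\setminus A$ over all strong cliques $K\supseteq A$.

We claim that every strong clique $L$ meeting $W$ contains $A$ or $B$. Suppose that $L$ meets $K\setminus A$, where $K\supseteq A$ is strong. By Lemma~\ref{lem:exchange}, $K'=(K\setminus A)\cup B$ is strong. The strong clique $\mu(K,K',L)$ contains $K\setminus A$ and lies in $K\cup K'$. If it meets $A$, then it equals $K$ by the choice of $C$ and $C'$, and so $A\subseteq L$. Otherwise it equals $K'$, and so $B\subseteq L$. This proves the claim.

Suppose first that $|A|=t$, so that $A$ and $B$ are blocks. Then $U(a)=A\cup W$ for $a\in A$, and Lemma~\ref{lem:exchange} gives $U(b)=B\cup W$ for $b\in B$. By the claim, $U(w)\subseteq A\cup B\cup W$ for $w\in W$. Hence $A\cup B\cup W$ is a component of $\Gamma_0$ consisting of $2k$ blocks. Since $|U(v)|=(2k-1)t$, each of these blocks is completely joined in $\Gamma_0$ to all but one of the others. This splits the blocks into $k$ pairs. One block from each pair gives a strong clique, and so do the remaining blocks. Thus $\Gamma$ is localizable, a contradiction.

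Hence $|A|>t$. Fix $a\in A$. Some strong clique $L$ contains $a$ but not $A$. It does not contain $B$, since $C'\cup\{a\}$ is not a clique. By the claim, $L\cap W=\emptyset$. So for every strong clique $K\supseteq A$ we have $L\cap(C\cup K)\subseteq A$. This gives $\mu(C,K,L)=C\cap K$, and therefore $K=C$. Thus $C$ is the only strong clique containing $A$, and by Lemma~\ref{lem:exchange}, $C'$ is the only one containing $B$. By the claim, a vertex of $C\cap C'$ lies in exactly two strong cliques, and hence so does every vertex. Now $C\cap C'$ is a block, so $(k-1)t=|A|>t$ and $k\geq3$. Finally, $e<t$ because $d+1<2kt$.
\end{proof}

If there are no extra edges, then every maximal matching of $X$ is perfect, and by a theorem of Sumner \cite{Sumner} the components of $X$ are complete or complete bipartite. Extra edges can prevent a matching from coming from an independent set, so we need a different argument.

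\begin{lemma}\label{lem:sumner}
Suppose that every vertex lies in exactly two strong cliques, that $k\geq3$, and that $e<t$. Then $X$ is bipartite, or all its components are isomorphic to $K_{k+1}$.
\end{lemma}
\begin{proof}
All neighbourhoods in this proof are taken in $X$. We first show that the ends of each edge of $X$ can be named $b$ and $y$ so that
\begin{equation}\label{eq:close}
|N(b)\setminus N[x]|\leq1\qquad\text{for all }x\in N(y).
\end{equation}
By edge-transitivity it is enough to find one such edge.

Fix a maximal independent set $I$ of $\Gamma$, and write $x'$ for the partner of $x\in V(X)$ in the corresponding perfect matching. Call a vertex of $\Gamma$ {\em bad} if an extra edge joins it to $I$, and {\em good} otherwise. There are at most $e|I|=e|V(X)|/2$ bad vertices, and each lies in two strong cliques. So some strong clique $y\in V(X)$ contains at most $e$ bad vertices. Put $b=y'$.

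Let $z\in N(y)\setminus\{b\}$. As $e<t$, there is a good vertex $p\in P_{yz}$. Replacing the elements of $I$ in $P_{yb}$ and $P_{zz'}$ by $p$ gives an independent set that covers everything except $b$ and $z'$. This set extends to a maximal independent set. So $bz'$ is an edge of $X$, and some $q\in P_{bz'}$ has no neighbours in $I$ other than the two removed elements. It shares a strong clique with each of those, so $q$ is good. Thus $z\mapsto z'$ is a bijection from $N(y)\setminus\{b\}$ onto $N(b)\setminus\{y\}$, and each block $P_{bz'}$ contains a good vertex.

Suppose that \eqref{eq:close} fails for some $x$. Then $x\neq b$, and there are distinct $z_1,z_2\in N(y)\setminus\{b\}$ with $z_1',z_2'\notin N[x]$. Choose a good vertex $q\in P_{bx'}$. Of the $2t$ vertices in $P_{yz_1}\cup P_{yz_2}$, at most $e$ are bad and at most $e$ are joined to $q$ by an extra edge. So for some $z\in\{z_1,z_2\}$ there is a good $p\in P_{yz}$ with no extra edge to $q$. Since $z'\notin N[x]$, the matching edges $yb$, $xx'$ and $zz'$ are distinct. Replacing the three corresponding elements of $I$ by $p$ and $q$ gives an independent set that covers everything except $x$ and $z'$. These are non-adjacent in $X$, so the set cannot be extended to cover them. This contradiction proves \eqref{eq:close}.

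\medskip\noindent{\bf Case 1: $X$ is triangle-free.}
By \eqref{eq:close}, every edge of $X$ lies in at least $(k-1)(k-2)$ cycles of length $4$. Suppose that $X$ is not bipartite, and let $v_0v_1\dots v_{\ell-1}$ be a shortest odd cycle, with indices modulo $\ell\geq5$. We may assume that \eqref{eq:close} holds with $b=v_0$ and $y=v_1$. The cycle is induced, so $S=N(v_0)\cap N(v_2)$ has $k-1$ elements, $N(v_0)=S\cup\{v_{-1}\}$ and $N(v_2)=S\cup\{v_3\}$.

The $4$-cycles through $v_2v_3$ correspond to the edges between $S$ and $N(v_3)\setminus\{v_2\}$. Those through $v_0v_{-1}$ correspond to the edges between $S$ and $N(v_{-1})\setminus\{v_0\}$. The vertices $v_3$ and $v_{-1}$ have no common neighbour, since one would give a closed walk of length $\ell-2$. So at least $2(k-1)(k-2)$ edges join the independent set $S$ to vertices other than $v_0$ and $v_2$. But there are only $(k-1)(k-2)>0$ such edges. Hence $X$ is bipartite.

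\medskip\noindent{\bf Case 2: $X$ has a triangle.}
Every edge lies in the same number $\lambda\geq1$ of triangles. Applying \eqref{eq:close} to a common neighbour $x$ of $b$ and $y$ gives $k-1-\lambda\leq1$. If $\lambda=k-1$, then the components of $X$ are complete.

Suppose that $\lambda=k-2$, and let $w\in V(X)$. The graph $Y$ induced on $N(w)$ is $K_k$ minus a perfect matching, so $k\geq4$. Let $M$ be a uniformly random perfect matching of $Y$. By symmetry, a given edge of $Y$ lies in $M$ with probability $1/(k-2)$.

Let $f$ and $g$ be disjoint edges of $Y$. A perfect matching containing both has $(k-4)/2$ further edges. Each of these lies with $g$ on a $4$-cycle of $Y$, because the non-edges of $Y$ form a matching. Switching along such a cycle gives a perfect matching containing $f$ but not $g$, and this matching determines the original one. Hence $\Pr(g\in M\mid f\in M)\leq 2/(k-2)$.

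Now choose a vertex of $P_f$ uniformly and independently for each $f\in M$. As $Y$ has $k(k-2)/2$ edges, there are at most $k(k-2)te/4$ extra edges between the blocks belonging to $Y$. So the expected number of edges of $\Gamma$ among the chosen vertices is at most
\[\frac{k(k-2)te}{4}\cdot\frac{2}{(k-2)^2t^2}=\frac{k}{2(k-2)}\cdot\frac et<1.\]
Some choice is therefore independent. It covers $N(w)$ but not $w$, so it dominates the strong clique $w$ and is disjoint from it. This contradicts Lemma~\ref{lem:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $\Gamma$ is not localizable. By Lemmas~\ref{lem:two} and~\ref{lem:sumner}, the components of $X$ are isomorphic to $K_{k+1}$, where $k\geq3$. Since $X$ has a perfect matching, $k$ is odd. If $k=3$, then the blocks of a triangle of $X$ form a strong clique that does not come from a star, contrary to the definition of $X$. So $k\geq5$.

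Conversely, suppose that $\Gamma_0$ has the stated form. Its cliques of size $\omega$ are the blown-up stars of $K_{k+1}$. Within a component, any two of them intersect and none contains all vertices. So $\Gamma$ is not localizable.
\end{proof}

\begin{corollary}\label{cor:large}
Let $\Gamma$ be a connected non-localizable vertex-transitive graph of valency $d$ with a strong clique of size $\omega$.
\begin{enumerate}[(i)]
\item If $\omega$ has an odd divisor greater than $3$, and $k$ is the least one, then $d\geq2\omega-1-\omega/k$, with equality if and only if $\Gamma\cong L(K_{k+1})[K_{\omega/k}]$. Otherwise $d\geq2\omega-1$.
\item We have $\omega\leq\frac59(d+1)$, with equality if and only if $\Gamma\cong L(K_6)[K_t]$ for some $t\geq1$.
\end{enumerate}
All the graphs named here have a strong clique and are not localizable.
\end{corollary}
\begin{proof}
For odd $k\geq5$, the graph $L(K_{k+1})[K_t]$ is vertex-transitive, with clique number $\omega=kt$ and valency $2\omega-1-\omega/k$. Its blown-up stars are strong, because every maximal matching of $K_{k+1}$ is perfect. All the statements now follow from Theorem~\ref{thm:large}.
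\end{proof}

\section{Clique numbers of non-localizable graphs}\label{sec:omega}

The following theorem combines Propositions~\ref{prop:three} and~\ref{prop:four} below.

\begin{theorem}\label{thm:omega}
There is a non-localizable vertex-transitive graph with a strong clique of size $\omega$ if and only if $\omega\geq4$.
\end{theorem}

\subsection{Clique number at most $3$}\label{sec:three}

We start with a lemma that will also be used in Section~\ref{sec:eight}.

\begin{lemma}\label{lem:grid}
Let $\omega\geq3$. Let $C=\{x_1,\dots,x_\omega\}$ and $\{x_i\}\cup T_i$ $(1\leq i\leq\omega)$ be strong cliques such that $C,T_1,\dots,T_\omega$ are pairwise disjoint. Suppose that, for $i\neq j$, no vertex of $T_i$ has two neighbours in $T_j$. Then each vertex of $T_1\cup\dots\cup T_\omega$ lies in a strong clique with one vertex in every $T_i$. If, in addition, every vertex of $\Gamma$ lies in exactly two strong cliques, then $\Gamma$ is localizable.
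\end{lemma}
\begin{proof}
Fix $j$. As $|T_i|=\omega-1$, an independent set of vertices from distinct sets $T_i$, $i\neq j$, extends greedily to an independent set $S$ with one vertex in each $T_i$, $i\neq j$. By Lemma~\ref{lem:dom}, $S$ dominates $T_j$. So each member of $S$ has a neighbour in $T_j$, and these neighbours are distinct.

It follows that any two of the sets $T_i$ are joined by a perfect matching. It also follows that vertices from two different sets with a common neighbour in a third set are adjacent. This proves the first statement. Under the additional assumption, $C\cup T_1\cup\dots\cup T_\omega$ is a component of $\Gamma_0$, and the cliques $\{x_i\}\cup T_i$ partition it.
\end{proof}

\begin{proposition}\label{prop:three}
A vertex-transitive graph with a strong clique of size at most $3$ is localizable.
\end{proposition}
\begin{proof}
The case $\omega=1$ is trivial, and for $\omega=2$ we apply Lemma~\ref{lem:pairs} to the partition into singletons. Let $\omega=3$. We may assume that $\Gamma$ is irreducible and that every vertex lies in at least two triangles. By Lemma~\ref{lem:irr}, no edge lies in two triangles. Hence a triangle $\{x_1,x_2,x_3\}$, together with any further triangles $\{x_i\}\cup T_i$, satisfies the hypotheses of Lemma~\ref{lem:grid}. If $x_3$ were in a third triangle $\{x_3\}\cup T_3'$, then an edge between $T_1$ and $T_2$ would form a triangle with a vertex of $T_3$ and another with a vertex of $T_3'$. So every vertex lies in exactly two triangles, and Lemma~\ref{lem:grid} completes the proof.
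\end{proof}

\subsection{Clique number at least $4$}

Our examples are built from an auxiliary edge-coloured graph.

\begin{lemma}\label{lem:aux}
For each $m\geq4$ there is a connected graph $Y$, whose edge set is partitioned into perfect matchings $E_i$ $(i\in\ZZ_m)$, such that
\begin{enumerate}[(i)]
\item some edge-transitive subgroup of $\Aut(Y)$ permutes the sets $E_i$ by translations of $\ZZ_m$;
\item deleting any $m$ edges from $Y$ leaves a non-bipartite graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_0=(1\,2)(3\,4)$, $\sigma_1=(1\,3)(2\,4)$, and $\sigma_i=(2\,3)(4\,5)$ for the other $i\in\ZZ_m$. These permutations generate $A_5$. The elements $s_i=(\sigma_i,\sigma_{i+1},\dots,\sigma_{i+m-1})$ of $A_5^m$ are distinct involutions. Let $H$ be the group that they generate, let $Y=\mathrm{Cay}(H,\{s_i:i\in\ZZ_m\})$, and let $E_i$ consist of the edges $\{h,hs_i\}$. The left multiplications and the cyclic shift of coordinates give (i).

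Let $H_j$ be the kernel of the projection of $H$ to the first $j$ coordinates. Since $H$ projects onto each coordinate, $H_j/H_{j+1}$ is isomorphic to a normal subgroup of $A_5$. So all composition factors of $H$ are isomorphic to $A_5$. Hence $60$ divides $|H|$, and $H$ has no subgroup of index $2$. In particular, $Y$ is not bipartite.

Let $\ell$ be the length of a shortest odd cycle of $Y$. We claim that $2\ell<|H|$. This is clear if $\ell=3$. Otherwise the cycle is induced, and no vertex outside it has three neighbours on it. So $\ell(m-2)\leq2(|H|-\ell)$, which gives $2\ell\leq|H|$. Equality is impossible because $4$ divides $|H|$. By edge-transitivity, each edge lies in a fraction $2\ell/(m|H|)<1/m$ of all $\ell$-cycles. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:four}
For each $m\geq4$ there is a non-localizable vertex-transitive graph with a strong clique of size $m$.
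\end{proposition}
\begin{proof}
Take $Y$ from Lemma~\ref{lem:aux} and put $E=E(Y)$. Identify subsets of $E$ with their characteristic vectors. The rank of an integer matrix is unchanged modulo all but finitely many primes. So there is an odd prime $p$ such that every subset of $E$ in the span of the stars of $Y$ over $\mathbb F_p$ is also in their span over $\mathbb Q$. Let $R$ be the quotient of $\mathbb F_p^E$ by the span of the stars, and write $\bar f$ for the image of $f\in E$ in $R$.

Define $\Gamma$ on the vertex set $E\times R$, with layers $V_i=E_i\times R$, as follows.
\begin{itemize}
\item Each layer is independent.
\item If $j-i\notin\{0,\pm1\}$, then $V_i$ and $V_j$ are completely joined.
\item Vertices $(f,g)\in V_i$ and $(f',g')\in V_{i+1}$ are adjacent if and only if $g'=g+\bar f$.
\end{itemize}
The group $R$ acts on $\Gamma$ by translating the second coordinate. The group from Lemma~\ref{lem:aux}(i) acts linearly on $R$, and hence acts on $\Gamma$ through both coordinates. So $\Gamma$ is vertex-transitive.

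As $m\geq4$, every independent set lies in two consecutive layers. These induce a disjoint union of complete bipartite graphs, one for each $g\in R$, with sides $\{(f,g-\bar f):f\in E_i\}$ and $E_{i+1}\times\{g\}$ of equal size. So every maximal independent set has $|V(\Gamma)|/m$ vertices.

The cliques of size $m$ are the sets $\{(f_i,g_i):i\in\ZZ_m\}$ with $f_i\in E_i$ and $g_{i+1}=g_i+\bar f_i$ for all $i$. For given edges $f_i$, such a clique exists if and only if $\sum\bar f_i=0$. This holds when the $f_i$ form a star. By Theorem~\ref{thm:H}, $\Gamma$ has strong cliques, and they are the cliques of size $m$.

Consider any such clique, and let $F=\{f_i:i\in\ZZ_m\}$. By the choice of $p$, there are rational numbers $c_v$, $v\in V(Y)$, such that $c_u+c_v=1$ for $uv\in F$ and $c_u+c_v=0$ for $uv\in E\setminus F$. They vanish on an odd cycle of $Y-F$. Since $Y$ is connected, they are all integers.

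Now fix an odd cycle $O$ of $Y$. Then $|F\cap E(O)|=2\sum_{v\in V(O)}c_v$ is even. Thus every strong clique contains an even number of vertices of $E(O)\times R$. This set has odd size, so $\Gamma$ is not localizable.
\end{proof}

\section{Vertex-transitive graphs of valency at most $8$}\label{sec:eight}

We can now answer \cite[Problem 6.3]{H}.

\begin{theorem}\label{thm:eight}
Let $\Gamma$ be a connected vertex-transitive graph of valency at most $8$ with a strong clique. Then $\Gamma$ is localizable if and only if $\Gamma\not\cong L(K_6)$. In particular, the minimal valency of a non-localizable vertex-transitive graph with a strong clique is $8$.
\end{theorem}

Clique number $4$ is the only case not covered by the previous sections. We first treat the situation in which the clique graph is defined.

\begin{lemma}\label{lem:line}
Let $\Gamma$ be irreducible, with $\omega=4$ and $d\leq8$. If every vertex is the intersection of two strong cliques and lies in no other, then $\Gamma$ is localizable.
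\end{lemma}
\begin{proof}
Here $t=1$ and $e\leq2$, and we identify $V(\Gamma)$ with the edge set of the $4$-regular graph $X$. Every $4$-clique of $\Gamma$ is a star of $X$. Two edges of $X$ will be called {\em joined} if they are adjacent in $\Gamma$. Thus each edge is joined to the edges with which it shares an end, and to at most two others, its {\em extra neighbours}. For $w\in V(X)$ with neighbours $w_1,\dots,w_4$, put $x_i=ww_i$, and let $T_i$ consist of the other three edges at $w_i$.

\medskip\noindent{\bf Claim.} {\em Suppose that an edge $f$ not incident with $w$ is joined to $x_1$ and $x_2$. For $j=3,4$, let $A_j$ be the set of members of $T_j$ not joined to $f$. Then $A_3$ and $A_4$ are non-empty, disjoint and completely joined, and $|A_3|+|A_4|\leq3$.}

\medskip
By Lemma~\ref{lem:irr}, $f$ is not joined to $x_3$ or $x_4$. So it is not incident with $w_3$ or $w_4$, and the same lemma gives $A_3,A_4\neq\emptyset$. For $p\in A_3$ and $q\in A_4$, the set $\{f,p,q\}$ dominates the star at $w$, so $p$ and $q$ are distinct and joined. Lemma~\ref{lem:irr} now gives $|A_j|\leq2$. If both sets had size $2$, their union would be a $4$-clique that is not a star. This proves the claim.

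\medskip\noindent{\bf Case 1: every edge of $X$ lies in $\lambda\geq1$ triangles.}
If $\lambda=3$, then the components of $X$ are isomorphic to $K_5$, which has no perfect matching. If $\lambda=2$, then $N(w)$ induces a $4$-cycle in $X$. Its opposite edges are joined, by Lemma~\ref{lem:dom}, so its four edges form a clique of $\Gamma$ that is not a star.

Let $\lambda=1$. Each edge $f$ lies in one triangle, say $f=w_1w_2$ with third vertex $w$. The other triangle at $w$ is $ww_3w_4$. By Lemma~\ref{lem:dom}, $f^*=w_3w_4$ is an extra neighbour of $f$. Write $T_3=\{f^*,w_3s,w_3s'\}$ and $T_4=\{f^*,w_4u,w_4u'\}$. Since $\lambda=1$, the vertices $s,s',u,u'$ are distinct and lie outside $N[w]$, and $w_3ss'$ is a triangle. The edge $f$ has at most one extra neighbour besides $f^*$, so we may assume that $A_4=\{w_4u,w_4u'\}$ and $w_3s\in A_3$. By the claim, $w_4u$ and $w_4u'$ are the two extra neighbours of $w_3s$. One of them must be $(w_3s)^*$, which forms a triangle with $s'$. Hence $s'$ is adjacent to $w_4$, a contradiction. So Case~1 does not occur.

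\medskip\noindent{\bf Case 2: $X$ is triangle-free.}
The sets $T_i$ are pairwise disjoint. If no edge is joined to two members of a star that does not contain it, then Lemma~\ref{lem:grid} applies. So let $f$ be as in the claim. Then $f$ is joined to at least five edges in $\{x_1,x_2\}\cup T_3\cup T_4$. Each of these three sets contains at most one edge sharing an end with $f$. As $e\leq 2$, each contains exactly one such edge, and $f$ has exactly one extra neighbour in $T_3\cup T_4$. In particular, the following holds in general.
\begin{itemize}
\item[$(*)$] If $f$ is joined to two edges at a vertex $w\notin f$, then one of them shares an end with $f$, and the other end of $f$ is adjacent to the two neighbours of $w$ not on these two edges.
\end{itemize}

We may assume that $f=w_1a$, where $a$ is adjacent to $w_3$ and $w_4$. We may also assume that $T_3=\{w_3a,w_3z,w_3z'\}$, where $w_3z$ is an extra neighbour of $f$. Applying $(*)$ to $f$ and $w_3$ shows that $z'$ is adjacent to $w_1$. By the claim, $w_3z'$ is joined to the two edges in $A_4$, so $(*)$ shows that $z'$ is adjacent to $w_4$. Hence $S=\{w,a,z'\}$ and $S'=\{w_1,w_3,w_4\}$ induce $K_{3,3}$. By edge-transitivity, every edge of $X$ lies in a copy of $K_{3,3}$.

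Each $v\in S$ has one neighbour $\hat v$ outside $S'$. A copy of $K_{3,3}$ through $v\hat v$ contains two vertices of $S'$, and therefore at least two vertices of $S$. So $\hat v$ has at least two neighbours in $S$. As $|S|=3$, the three vertices $\hat v$ coincide. Call this vertex $y$, and define $y'$ from $S'$ in the same way. Let $yu$ be the fourth edge at $y$. A copy of $K_{3,3}$ through $yu$ contains a vertex of $S$, and hence a vertex of $S'$ adjacent to $u$. So $u=y'$. Thus the components of $X$ are isomorphic to $K_{4,4}$, and $\Gamma$ is localizable.
\end{proof}

\begin{proposition}\label{prop:omega4}
A vertex-transitive graph of valency at most $8$ with a strong clique of size $4$ is localizable.
\end{proposition}
\begin{proof}
We may assume that $\Gamma$ is irreducible. If $t=4$, the blocks give the required partition, and if $t=2$, Lemma~\ref{lem:pairs} applies. So let $t=1$.

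Fix a vertex $v$, and consider the triples $K\setminus\{v\}$, where $K$ is a strong clique containing $v$. They cover at most $8$ points, and no point lies in all of them. By Lemma~\ref{lem:irr}, two triples share at most one point. Moreover, no three triples meet pairwise in three distinct points, since these points would form a further triple sharing two points with each of them.

If the triples contain no cycle, and there are $r$ of them in $c$ connected components, then they cover $2r+c$ points. Otherwise a shortest cycle has $j\geq4$ triples and covers $2j$ points, so $j=4$. In that case there is no fifth triple, since it would meet two consecutive triples of the cycle and form a cycle of length $3$ with them. This leaves four possibilities, which we consider in turn. As in \cite[Section 5]{DHMV}, we use the edges that lie in two strong cliques, and we call them {\em double}.

\medskip\noindent{\bf Two disjoint triples.} This is Lemma~\ref{lem:line}.

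\medskip\noindent{\bf Two intersecting triples and a third disjoint from both.}
The double edges form an invariant perfect matching. Consider the incident pairs consisting of a vertex and a strong clique. In two thirds of them, the clique contains the double edge at the vertex. Hence some strong clique contains two double edges, and Lemma~\ref{lem:pairs} applies.

\medskip\noindent{\bf A path of three triples.}
There are two double edges at $v$. One strong clique $M(v)$ contains both, and the other two strong cliques at $v$ contain one each. So the double edges within $M(v)$ form a spanning subgraph with degrees $1$ and $2$, and a vertex $u$ has degree $2$ exactly when $M(u)=M(v)$. This subgraph is a $4$-cycle or a path with three edges. In the first case the cliques $M(v)$ partition $V(\Gamma)$. In the second case the double edges $uu'$ with $M(u)\neq M(u')$ form an invariant perfect matching. The clique $M(v)$ is the union of two of them, and Lemma~\ref{lem:pairs} applies.

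\medskip\noindent{\bf A cycle of four triples.}
The double edges within each strong clique form a $4$-cycle. Attaching a square along each of these cycles gives a closed surface with four squares around every vertex. Each component of this surface is covered by the square tiling of the plane. Let $\pi\colon\ZZ^2\to V(\Gamma)$ be such a covering map. It sends unit squares to strong cliques and is injective on every $3\times3$ array.

Fix $j$ and put $P_i=\{\pi(i,j),\pi(i,j+1)\}$. By Lemma~\ref{lem:exchange}, $P_i\cup P_{i+3}$ is a strong clique. It contains the double edge $P_{i+3}$ and differs from $P_{i+2}\cup P_{i+3}$, so $P_i=P_{i+4}$. Comparing consecutive values of $j$ gives $\pi(i+4,j)=\pi(i,j)$, and similarly $\pi(i,j+4)=\pi(i,j)$. Hence the $4\times4$ torus covers the component, and the number of vertices of the component divides $16$. This number is at least $9$, so the component is the $4\times4$ torus. Four disjoint squares partition its vertices.
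\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
By Corollary~\ref{cor:large}, the $8$-valent graph $L(K_6)$ has a strong clique and is not localizable. Conversely, suppose that $\Gamma$ is not localizable. Propositions~\ref{prop:three} and~\ref{prop:omega4} give $\omega\geq5$. Since $\frac59(d+1)\leq5$, equality holds in Corollary~\ref{cor:large}(ii) and $\omega=5$. Hence $\Gamma\cong L(K_6)$.
\end{proof}

\section{Some open problems}\label{sec:problems}

For $\omega\geq4$, let $\delta(\omega)$ be the minimal valency of a non-localizable vertex-transitive graph with a strong clique of size $\omega$. By Theorem~\ref{thm:omega} this number exists, and Corollary~\ref{cor:large} determines it unless $\omega$ has the form $2^a$ or $3\cdot2^a$. For those values we have proved only that $\delta(\omega)\geq2\omega-1$ and $\delta(4)\geq9$, and the graphs of Proposition~\ref{prop:four} have far larger valency.

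\begin{problem}
Determine $\delta(\omega)$ when $\omega\geq4$ has the form $2^a$ or $3\cdot2^a$. In particular, find $\delta(4)$.
\end{problem}

The non-localizable vertex-transitive CIS graph of \cite[Theorem 4.3]{H} has clique number $7$, and by \cite{DHMV} there is none with clique number at most $3$.

\begin{problem}
For which $\omega$ is there a non-localizable vertex-transitive CIS graph with clique number $\omega$?
\end{problem}

\end{document}
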